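\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\even}{\Z^3_{\mathrm{even}}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

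\title[The third moment of the critical directed polymer]{A short proof of
the third moment formula for the $(2+1)$-dimensional directed polymer in the
critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caravenna, Sun and Zygouras showed that the third moment of the space-averaged
partition function of the directed polymer on $\Z^{2+1}$ has a finite and
explicit limit in the critical window. We give a short proof of their theorem,
in which the only random walk estimate is the local central limit theorem.
One telescoping inequality bounds all terms of the moment expansion, with or
without triple intersections, and the theorem follows by dominated convergence.
Neither local renewal theorems nor operator norm estimates are needed.
\end{abstract}

\keywords{Directed Polymer Model, Critical Window, Third Moment, Schur Test}
\subjclass[2020]{Primary: 82B44; Secondary: 82D60, 60K35}

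\maketitle
\tableofcontents

\section{Introduction and results}

Throughout, $\N$ and $\N_0$ are the positive and the non-negative integers, and
$\even$ consists of the points of $\Z\times\Z^2$ with even coordinate sum.
The spaces $C_c(\R^2)$ and $C_b(\R^2)$ of compactly supported and of bounded
continuous functions carry the supremum norm $|\cdot|_\infty$. The heat kernel
on $\R^2$ is $g_u(x):=\frac{1}{2\pi u}e^{-|x|^2/(2u)}$, and
$\gamma:=-\int_0^\infty e^{-s}\log s\,\dd s$ is Euler's constant.

\subsection{Directed polymer in random environment}

Let $S$ be the simple random walk on $\Z^2$. We write $\E_z$ for its expectation
when $S_0=z$, we set $\E:=\E_0$, and we call $q_n(x)$ the probability of going
from $0$ to $x$ in $n$ steps. The local central limit theorem
\cite[Chapter~2]{LL10} states that
\begin{equation}\label{eq:llt}
  q_n(x)=\big(2\,g_{n/2}(x)+o(\tfrac1n)\big)\,\ind_{\{(n,x)\in\even\}}
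  \qquad\text{as $n\to\infty$, uniformly in $x\in\Z^2$}.
\end{equation}
In particular, for a universal constant $c$,
\begin{equation}\label{eq:sup}
  \sup_x q_n(x)\le\frac cn\,,\qquad
  R_N:=\sum_{n=1}^N\sum_{x\in\Z^2}q_n(x)^2=\sum_{n=1}^N q_{2n}(0)
  \sim\frac{\log N}{\pi}\,.
\end{equation}

The environment $(\omega_{n,x})_{n\in\N,\,x\in\Z^2}$, with expectation $\bbE$, is
i.i.d.\ with mean $0$ and variance $1$. We assume that
$\lambda(\beta):=\log\bbE[e^{\beta\omega_{n,x}}]$ is finite for small $\beta>0$.
The \emph{critical window} with parameter $\theta\in\R$ consists of the
sequences $\beta_N>0$ such that
\begin{equation}\label{eq:window}
  \sigma_N^2:=e^{\lambda(2\beta_N)-2\lambda(\beta_N)}-1
  =\frac1{R_N}\Big(1+\frac{\theta+o(1)}{\log N}\Big)\qquad\text{as }N\to\infty\,.
\end{equation}
Given $t>0$ and $\phi\in C_c(\R^2)$, we put $T:=\lfloor Nt\rfloor$ and study the
\emph{averaged partition function}
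\begin{equation}\label{eq:Z}
  Z_{Nt}^{\beta_N}(\phi):=\frac1N\sum_{z\in\Z^2}\phi\big(\tfrac z{\sqrt N}\big)\,
  \E_z\Big[e^{\sum_{n=1}^{T-1}(\beta_N\omega_{n,S_n}-\lambda(\beta_N))}\Big]\,.
\end{equation}

The limit of its third moment is built from the functions
\begin{equation}\label{eq:G}
  G_\theta(v):=\int_0^\infty\frac{e^{(\theta-\gamma)s}\,v^{s-1}}{\Gamma(s)}\,\dd s\,,
  \qquad G_\theta(v,x):=G_\theta(v)\,g_{v/4}(x)\,,\qquad v>0,\ x\in\R^2 .
\end{equation}
For $m\ge2$, let $\Delta_m$ be the set of $(\vec a,\vec b,\vec x,\vec y)$ with
$0<a_1<b_1<\dots<a_m<b_m<t$ and $x_i,y_i\in\R^2$. On $\Delta_m$ we define
\begin{equation*}
  \cK_m:=\prod_{i=1}^m G_\theta(b_i-a_i,y_i-x_i)\,
  \prod_{i=2}^m g_{\frac{a_i-b_{i-1}}2}(x_i-y_{i-1})\,
  \prod_{i=3}^m g_{\frac{a_i-b_{i-2}}2}(x_i-y_{i-2})\,,
\end{equation*}
and, integrating with respect to Lebesgue measure,
\begin{equation*}
  \cI^{(m)}_{t,\theta}(z,z',z''):=\int_{\Delta_m}
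  g_{\frac{a_1}2}(x_1-z)\,g_{\frac{a_1}2}(x_1-z')\,g_{\frac{a_2}2}(x_2-z'')\,\cK_m\,.
\end{equation*}
Our purpose is to give a short proof of the following result of Caravenna, Sun
and Zygouras \cite[Theorem~1.4]{CSZ19b}.

\begin{theorem}[Third moment]\label{th:main}
For all $t>0$, $\theta\in\R$ and $\phi\in C_c(\R^2)$, and any $\beta_N$ as in
\eqref{eq:window},
\begin{equation*}
  \lim_{N\to\infty}\bbE\Big[\big(Z_{Nt}^{\beta_N}(\phi)
  -\bbE[Z_{Nt}^{\beta_N}(\phi)]\big)^3\Big]
  =\int_{(\R^2)^3}\phi(z)\phi(z')\phi(z'')\,M_{t,\theta}(z,z',z'')\,
  \dd z\,\dd z'\,\dd z''.
\end{equation*}
The integral converges absolutely, and its kernel is
\begin{equation}\label{eq:M}
  M_{t,\theta}(z,z',z''):=\sum_{m=2}^\infty 2^{m-1}\,2^{m-2}\,\pi^m
  \big\{\cI^{(m)}_{t,\theta}(z,z',z'')+\cI^{(m)}_{t,\theta}(z',z'',z)
  +\cI^{(m)}_{t,\theta}(z'',z,z')\big\}.
\end{equation}
\end{theorem}

\begin{remark}[Periodicity]\label{rem:period}
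The factor $2^{m-2}$ in \eqref{eq:M} is missing from the formula printed in
\cite{CSZ19b}, which is therefore incorrect as it stands. The authors corrected
it in a footnote to \cite[Section~2.3]{CSZ23b}, and Theorem~\ref{th:main} is the
corrected statement. The factor comes from the $2$ in \eqref{eq:llt}, as will be
seen in \eqref{eq:two}.
\end{remark}

We also obtain the point-to-point version \cite[Theorem~4.1]{CSZ19b}, see
Theorem~\ref{th:ptp}. Mixed moments with three different test functions follow
by polarization.

\subsection{Outline of the proof strategy}

The third moment is a sum over the space-time sites where three copies of the
polymer meet. As in \cite{CSZ19b}, successive meetings of one pair of copies are
grouped into a \emph{stretch}. We count a meeting of all three copies as a
stretch too. Let $u_i$ be the time gap that precedes the $i$-th stretch. The
proof has three ingredients.

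\smallskip\noindent\emph{One stretch.}
The weights of a stretch form a measure on space-time whose Fourier--Laplace
transform is a geometric series. Hence this measure converges weakly, and its
mass is small after exponential damping. We need no pointwise information on it,
because it is only integrated against bounded, almost everywhere continuous
functions.

\smallskip\noindent\emph{One bound.}
The passage to the $i$-th stretch costs $C/(u_{i-1}+u_i)$, because one of the
copies involved has not been pinned during the last two gaps. This fails just
after a triple meeting, when the cost is only $C/u_i$. However, the triple
meeting has itself produced a spare factor $1/u_{i-1}$, and
$1/(u_{i-1}u_i)\le 2/(u_{i-1}+u_i)$. So all terms obey the same bound.

\smallskip\noindent\emph{One integral.}
That bound is summed over the gaps by iterating
\begin{equation}\label{eq:schur}
  \int_0^\infty\frac{\dd s}{(r+s)\sqrt s}=\frac\pi{\sqrt r}\,,\qquad r>0\,.
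\end{equation}

\subsection{Discussion}

The critical window was first studied by Bertini and Cancrini \cite{BC98}, who
found the limiting covariance of the mollified stochastic heat equation. The
third moment bound of \cite{CSZ19b} showed that subsequential limits of
\eqref{eq:Z} are truly random. The limit was later proved to be unique in
\cite{CSZ23a}, and is known as the critical $2d$ Stochastic Heat Flow (SHF).

The proof in \cite{CSZ19b} relies on the local renewal theorems of
\cite{CSZ19a}. It controls the sum over stretches by an induction on polynomials
in logarithms and a count of lattice paths. It then removes triple intersections
through a second expansion, which requires three more third moment estimates.
None of these steps occurs here. We do keep from that paper the chaos expansion,
the stretches, the exponential damping, and the observation that an idle copy
waits for at least $u_{i-1}+u_i$.

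Later approaches reach higher moments or other models, with heavier tools.
Building on \cite{DFT94,DR04}, Gu, Quastel and Tsai \cite{GQT21} proved
convergence of all moments of the mollified equation through convergence of
resolvents; see \cite{Che24} for a probabilistic approach. The resolvent method
is applied to continuous-time polymers in \cite{Sur26}, and a large class of
linear flows is treated in \cite{DHP26}. On the lattice, bounds on all moments
are obtained in \cite{CSZ23a,LZ23,CCR25} from operator norms and an inequality
of Hardy--Littlewood--Sobolev type. We follow these last works in keeping
multiple meetings in the same expansion as pair meetings. Below the critical
window, \cite{CZ23,CN25} work in the time variables, as we do, and exclude
triple intersections by a separate argument.

Two of our ingredients have classical roots. The logarithmic transform
\eqref{eq:laplace} is the familiar one for a planar point interaction, see
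\cite{BC98,GQT21}. Identity \eqref{eq:schur} is Schur's test for Hilbert's
inequality \cite[Chapter~IX]{HLP52}. In a related spirit, Li and Wang
\cite{LW26} bound high moments of the SHF by a Lyapunov inequality for a chain of
collision times. What is new here, to our knowledge, is the telescoping bound of
Lemma~\ref{lem:key}, and the arrangement of the expansion that makes weak
convergence of a single stretch sufficient. We do not discuss the results of
\cite{CSZ19b} on the stochastic heat equation, nor the rate at which triple
intersections vanish.

\subsection{Organization of the paper}

Section~\ref{sec:renewal} sets up the chaos expansion and analyzes one stretch.
In Section~\ref{sec:expansion} we expand the third moment and deduce
Theorem~\ref{th:main} from a bound and a pointwise limit. These are proved in
Sections~\ref{sec:bound} and~\ref{sec:limit}.

\section{Polynomial chaos and renewal framework}\label{sec:renewal}

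From now on we fix $t$, $\theta$, $\beta_N$, $\phi$ and a terminal function
$\psi\in C_b(\R^2)$, and we take $N$ large. Constants denoted by $C$ may change
from line to line, but depend only on $t,\phi,\psi$.

\subsection{Polynomial chaos expansion}

Let $Z_N(\phi,\psi)$ be defined as in \eqref{eq:Z}, with an additional factor
$\psi(S_T/\sqrt N)$ inside $\E_z$. Set
\begin{equation*}
  \xi_{n,x}:=e^{\beta_N\omega_{n,x}-\lambda(\beta_N)}-1\,,\qquad
  \phi^N_n(x):=\E\big[\phi\big(\tfrac{x+S_n}{\sqrt N}\big)\big]\,,\qquad
  \psi^N_n(x):=\E\big[\psi\big(\tfrac{x+S_n}{\sqrt N}\big)\big]\,.
\end{equation*}
The exponential in \eqref{eq:Z} equals $\prod_{n=1}^{T-1}(1+\xi_{n,S_n})$.
Expanding this product, we find that
$\bar Z_N:=Z_N(\phi,\psi)-\bbE[Z_N(\phi,\psi)]$ is the finite sum
\begin{equation}\label{eq:chaos}
  \bar Z_N=\sum_{k\ge1}\sum_{\substack{0<n_1<\dots<n_k<T\\ z_1,\dots,z_k\in\Z^2}}
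  \frac{\phi^N_{n_1}(z_1)}N\,
  \bigg\{\prod_{j=2}^k q_{n_j-n_{j-1}}(z_j-z_{j-1})\bigg\}\,
  \psi^N_{T-n_k}(z_k)\,\prod_{j=1}^k\xi_{n_j,z_j}\,.
\end{equation}
The variables $\xi_{n,x}$ are i.i.d., with mean $0$ and variance $\sigma_N^2$.
Moreover,
\begin{equation}\label{eq:kappa}
  \kappa_N:=\bbE[\xi_{n,x}^3]\longrightarrow0\qquad\text{as }N\to\infty\,.
\end{equation}
Indeed, $\lambda(2\beta)-2\lambda(\beta)$ is strictly increasing by strict
convexity of $\lambda$, so $\sigma_N\to0$ forces $\beta_N\to0$. Thus
$\xi_{n,x}\to0$, while $|\xi_{n,x}|^3\le1+e^{\beta\omega_{n,x}}$ for any fixed
small $\beta>0$ and large $N$.

\subsection{The renewal measure}

For $(n,x)\in\N_0\times\Z^2$, the weight of a stretch from $(0,0)$ to $(n,x)$ is
\begin{equation}\label{eq:W}
  W_N(n,x):=\sum_{k\ge0}\sigma_N^{2(k+1)}
  \sum_{\substack{0=n_0<n_1<\dots<n_k=n\\ 0=z_0,\,z_1,\dots,\,z_k=x}}\
  \prod_{j=1}^k q_{n_j-n_{j-1}}(z_j-z_{j-1})^2\,,
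\end{equation}
where the term $k=0$ is $\sigma_N^2\ind_{\{(n,x)=(0,0)\}}$. Note that $W_N$
vanishes outside $\even$. Given $\alpha>0$, we define a measure on
$[0,\infty)\times\R^2$ by
\begin{equation*}
  \mu_N^\alpha:=\sum_{n,x}e^{-\alpha n/N}\,W_N(n,x)\,\delta_{(n/N,\,x/\sqrt N)}\,.
\end{equation*}

\begin{proposition}[One stretch]\label{prop:stretch}
Let $\alpha>e^{\theta-\gamma}$. Then $\mu^\alpha_N$ is finite for large $N$ and
converges weakly to $\mu^\alpha:=\pi e^{-\alpha v}G_\theta(v,x)\,\dd v\,\dd x$,
whose total mass is $\pi/(\log\alpha+\gamma-\theta)$.
\end{proposition}

\begin{proof}
Fix $r\in\R$ and $p\in\R^2$, and let $\zeta:=\alpha-\ii r$ and
$\eta:=\zeta+|p|^2/8$. By \eqref{eq:G},
\begin{equation}\label{eq:laplace}
  \int e^{\ii rv+\ii p\cdot x}\,\dd\mu^\alpha
  =\pi\int_0^\infty e^{-\eta v}G_\theta(v)\,\dd v
  =\pi\int_0^\infty e^{(\theta-\gamma)s}\,\eta^{-s}\,\dd s
  =\frac\pi{\log\eta+\gamma-\theta}\,.
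\end{equation}
The case $r=0$, $p=0$ gives the mass and justifies the use of Fubini's theorem.
By L\'evy's continuity theorem, it is enough to show that the characteristic
function of $\mu_N^\alpha$ tends to \eqref{eq:laplace}.

Put $A_N(r,p):=\sum_{n\ge1}\sum_x q_n(x)^2e^{-\zeta n/N+\ii p\cdot x/\sqrt N}$.
Since $q_n$ is symmetric, we can write $R_N-A_N(r,p)=\int_0^\infty h_N(s)\,\dd s$,
where, with $n:=\lceil Ns\rceil$,
\begin{equation*}
  h_N(s):=\E\Big[N q_n(S_n)\,\Big(\ind_{\{s\le1\}}
  -e^{-\zeta n/N}\cos\tfrac{p\cdot S_n}{\sqrt N}\Big)\Big]\,.
\end{equation*}
By \eqref{eq:llt}, the central limit theorem and the identity
$2g_{s/2}^2=g_{s/4}/(\pi s)$, we have
$h_N(s)\to(\ind_{\{s\le1\}}-e^{-\eta s})/(\pi s)$. By \eqref{eq:sup}, we have
$|h_N(s)|\le ce^{-\alpha s}$ for $s>1$, while for $s\le1$
\begin{equation*}
  |h_N(s)|\le\frac{cN}n\Big(\frac{|\zeta|\,n}N+\frac{|p|^2\,\E|S_n|^2}{N}\Big)
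  =c\,(|\zeta|+|p|^2)\,.
\end{equation*}
Dominated convergence gives
\begin{equation*}
  R_N-A_N(r,p)\longrightarrow
  \frac1\pi\int_0^\infty\big(\ind_{\{s\le1\}}-e^{-\eta s}\big)\frac{\dd s}s
  =\frac{\log\eta+\gamma}\pi\,.
\end{equation*}
(The integral has derivative $1/\eta$, and equals $\gamma$ at $\eta=1$ by an
integration by parts.) Relations \eqref{eq:sup} and \eqref{eq:window} say that
$\sigma_N^{-2}=R_N-\theta/\pi+o(1)$, hence
\begin{equation*}
  \sigma_N^{-2}-A_N(r,p)\longrightarrow\frac{\log\eta+\gamma-\theta}\pi\,.
\end{equation*}
This limit is positive for $r=0$, $p=0$, so $\sigma_N^2A_N(0,0)<1$ for large $N$.
By \eqref{eq:W}, the measure $\mu_N^\alpha$ is then finite, with characteristic
function
\begin{equation*}
  \sum_{k\ge0}\sigma_N^{2(k+1)}A_N(r,p)^k=\frac1{\sigma_N^{-2}-A_N(r,p)}
  \longrightarrow\frac\pi{\log\eta+\gamma-\theta}\,.\qedhere
\end{equation*}
\end{proof}

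\section{Expansion for the third moment}\label{sec:expansion}

The terminal function $\psi$ causes no extra difficulty, so we prove the
following more general statement. Write $\Phi_s:=\phi*g_{s/2}$ and
$\Psi_s:=\psi*g_{s/2}$.

\begin{theorem}[Averaged point-to-point version]\label{th:ptp}
We have
\begin{equation*}
  \lim_{N\to\infty}\bbE\big[\bar Z_N^3\big]
  =3\sum_{m=2}^\infty2^{m-1}\,2^{m-2}\,\pi^m\,\cI^{(m)}(\phi,\psi)\,,
\end{equation*}
where
\begin{equation}\label{eq:Im}
  \cI^{(m)}(\phi,\psi):=\int_{\Delta_m}\Phi_{a_1}(x_1)^2\,\Phi_{a_2}(x_2)\,\cK_m\,
  \Psi_{t-b_{m-1}}(y_{m-1})\,\Psi_{t-b_m}(y_m)^2\,.
\end{equation}
The integrals and the series converge absolutely.
\end{theorem}

Theorem~\ref{th:main} is the case $\psi\equiv1$. To see this, write out the
convolutions $\Phi_{a_i}$ and apply Fubini's theorem, which is justified by the
same result for $|\phi|$. The three terms in \eqref{eq:M} contribute equally.

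\subsection{Diagrams}

Multiply three copies of \eqref{eq:chaos} and take the expectation. In each term,
give every site $(n,z)$ that occurs a \emph{label}: the set $I\subseteq\{1,2,3\}$
of copies that use it. The site contributes $0$, $\sigma_N^2$ or $\kappa_N$
according as $|I|=1$, $2$ or $3$. So we may assume that every label is a
\emph{pair} or the \emph{triple} $\{1,2,3\}$. Any two labels then intersect, and
therefore distinct sites have distinct times.

List the sites in order of time and cut the list into \emph{stretches}. A stretch
is either a maximal run of sites labelled by the same pair, or a single site
labelled by the triple. The labels of the stretches form a \emph{diagram}, that
is, a sequence $\bI=(I_1,\dots,I_m)$ of pairs and triples whose union is
$\{1,2,3\}$ and in which no pair is immediately repeated.

Let $(a_i,x_i)$ and $(b_i,y_i)$ be the first and last sites of stretch $i$.
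Summing over the sites in between, we obtain the following factors.
\begin{itemize}
\item Stretch $i$ gives $W_N^{I_i}(b_i-a_i,y_i-x_i)$, where $W_N^I:=W_N$ for a
pair and $W_N^I:=\kappa_N\ind_{\{(0,0)\}}$ for the triple.
\item The arrival of copy $j\in I_i$ at stretch $i$ gives
\begin{equation*}
  Q_{i,j}:=\begin{cases}
  q_{a_i-b_l}(x_i-y_l)&\text{if $l$ is the largest index below $i$ with $j\in I_l$},\\[2pt]
  \frac1N\,\phi^N_{a_i}(x_i)&\text{if there is no such index}.
  \end{cases}
\end{equation*}
\item The ends of the copies give
$F:=\prod_{j=1}^3\psi^N_{T-b_{l(j)}}(y_{l(j)})$, where $l(j)$ is the largest
index $l$ with $j\in I_l$.
\end{itemize}

Set $b_0:=0$, and introduce the gaps $u_i:=a_i-b_{i-1}\in\N$ and the durations
$v_i:=b_i-a_i\in\N_0$. In each stretch we single out one copy, namely
$j_1:=\min I_1$ and $j_i:=\min(I_i\cap I_{i-1})$ for $i\ge2$. Then
\begin{equation*}
  Q_{1,j_1}=\sum_{y_0\in\Z^2}\tfrac1N\phi\big(\tfrac{y_0}{\sqrt N}\big)\,q_{u_1}(x_1-y_0)\,,
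  \qquad Q_{i,j_i}=q_{u_i}(x_i-y_{i-1})\quad\text{for }i\ge2\,.
\end{equation*}
We collect the other arrivals in
\begin{equation*}
  H_i:=\prod_{j\in I_i\setminus\{j_i\}}Q_{i,j}\,.
\end{equation*}
The contribution of the diagram $\bI$ with gaps $\vec u\in\N^m$ is thus
\begin{equation}\label{eq:D}
  D_N(\bI,\vec u):=\sum_{y_0,\,\vec v,\,\vec x,\,\vec y}
  \bigg\{\ind_{\{b_m<T\}}\,F\prod_{i=1}^mH_i\bigg\}\,
  \frac{\phi\big(\frac{y_0}{\sqrt N}\big)}N
  \prod_{i=1}^m q_{u_i}(x_i-y_{i-1})\,W_N^{I_i}(v_i,y_i-x_i)\,.
\end{equation}
Outside the braces, each factor depends on its own variable: $y_0$, or
$x_i-y_{i-1}$, or $(v_i,y_i-x_i)$. This product structure drives both the bound
and the limit.

Finally, $D_N(\bI,\vec u)=0$ unless all $u_i<T$, so we can write the sum over the
gaps as an integral:
\begin{equation}\label{eq:expansion}
  \bbE\big[\bar Z_N^3\big]=\sum_{\bI}\int_{(0,t)^m}\cD_N(\bI,\vec s)\,\dd\vec s\,,
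  \qquad
  \cD_N(\bI,\vec s):=N^mD_N\big(\bI,(\lceil Ns_i\rceil)_{i\le m}\big)\,,
\end{equation}
where $m$ always denotes the length of $\bI$.

\subsection{Proof of Theorem~\ref{th:ptp}}

We need two facts about the integrand of \eqref{eq:expansion}.

\begin{proposition}[Bound on all diagrams]\label{prop:bound}
For every $\epsilon>0$ there are $K,N_0<\infty$ such that, for all $N\ge N_0$,
all diagrams $\bI$ and all $\vec s\in(0,t)^m$,
\begin{equation}\label{eq:dom}
  |\cD_N(\bI,\vec s)|\le K\,\epsilon^m\prod_{i=1}^m\frac1{s_{i-1}+s_i}\,,
  \qquad\text{where }s_0:=1\,.
\end{equation}
If $\bI$ contains a triple, then $\cD_N(\bI,\vec s)\to0$ as $N\to\infty$.
\end{proposition}

In \eqref{eq:Im}, replace $\vec a,\vec b$ by the variables $s_i:=a_i-b_{i-1}$ and
$b_i-a_i$. The Jacobian is $1$. Let $\cJ_m(\vec s)$ be the integral over all
variables except $\vec s$.

\begin{proposition}[Limit without triple intersections]\label{prop:limit}
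If $\bI$ consists of pairs, then
$\cD_N(\bI,\vec s)\to2^{m-2}\pi^m\cJ_m(\vec s)$ as $N\to\infty$, for every
$\vec s\in(0,t)^m$.
\end{proposition}

Let us deduce the theorem. Inserting the factor $\sqrt{t/s_m}\ge1$ and applying
\eqref{eq:schur} to $s_m,s_{m-1},\dots,s_1$ in turn, we get
\begin{equation*}
  \int_{(0,t)^m}\prod_{i=1}^m\frac1{s_{i-1}+s_i}\,\dd\vec s\le\sqrt t\,\pi^m .
\end{equation*}
There are at most $4^m$ diagrams of length $m$. Hence, for $\epsilon=1/(8\pi)$,
the right side of \eqref{eq:dom} has a finite sum over $\bI$ and integral over
$\vec s$, and dominated convergence applies to \eqref{eq:expansion}. Diagrams
with a triple disappear. The others have $m\ge2$, and there are $3\cdot2^{m-1}$
of them for each $m$. Therefore
\begin{equation*}
  \lim_{N\to\infty}\bbE\big[\bar Z_N^3\big]
  =\sum_{m\ge2}3\cdot2^{m-1}\,2^{m-2}\,\pi^m\int_{(0,t)^m}\cJ_m(\vec s)\,\dd\vec s\,,
\end{equation*}
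and the right side is finite. Applied to $|\phi|$ and $|\psi|$, this gives the
absolute convergence claimed in the theorem. Fubini's theorem then identifies
the last integral with $\cI^{(m)}(\phi,\psi)$.\qed

\section{A bound on all diagrams}\label{sec:bound}

Proposition~\ref{prop:bound} rests on the following pointwise estimate. We set
$u_0:=N$.

\begin{lemma}\label{lem:key}
For every diagram, and every term of \eqref{eq:D} with $b_m<T$,
\begin{equation*}
  \prod_{i=1}^m|H_i|\le\prod_{i=1}^m\frac C{u_{i-1}+u_i}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Set $I_0:=\emptyset$. We claim that
\begin{equation}\label{eq:Q}
  |Q_{i,j}|\le\frac C{u_i}\quad\text{for all }j\in I_i\,,\qquad\quad
  |Q_{i,j}|\le\frac C{u_{i-1}+u_i}\quad\text{for }j\in I_i\setminus I_{i-1}\,.
\end{equation}
If copy $j$ comes from stretch $l$, then $Q_{i,j}\le c/(a_i-b_l)$ by
\eqref{eq:sup}. Here $a_i-b_l\ge u_i$, and $a_i-b_l\ge u_{i-1}+u_i$ when
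$l\le i-2$. If copy $j$ has no earlier stretch, then
$|Q_{i,j}|\le|\phi|_\infty/N\le C/(u_{i-1}+u_i)$, because all gaps are at most
$Nt$ and $u_0=N$. This proves \eqref{eq:Q}.

Let $\tau_i:=1$ if $I_i$ is the triple and $\tau_i:=0$ otherwise, so that
$\tau_0=0$ and $H_i$ has $1+\tau_i$ factors. If $\tau_{i-1}=0$, then one of these
factors has $j\notin I_{i-1}$. This is clear for $i=1$, and for $i\ge2$ it holds
because $I_i\not\subseteq I_{i-1}$ while $j_i\in I_{i-1}$. If $\tau_{i-1}=1$, we
apply to one of the factors the inequality $1/u_i\le2u_{i-1}/(u_{i-1}+u_i)$,
valid since $u_{i-1},u_i\ge1$. In both cases \eqref{eq:Q} yields
\begin{equation*}
  |H_i|\le\frac C{u_{i-1}+u_i}\cdot\frac{u_{i-1}^{\tau_{i-1}}}{u_i^{\tau_i}}\,.
\end{equation*}
The product over $i$ of the last ratios telescopes to $u_m^{-\tau_m}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $\alpha>e^{\theta-\gamma}$. In \eqref{eq:D} we apply Lemma~\ref{lem:key},
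together with the bounds $|F|\le|\psi|_\infty^3$ and
$\ind_{\{b_m<T\}}\le e^{\alpha t}\prod_ie^{-\alpha v_i/N}$. The sum then
factorizes. Each $q_{u_i}$ sums to $1$, and
$\frac1N\sum_{y_0}|\phi(y_0/\sqrt N)|\le C$. Since $u_i=\lceil Ns_i\rceil\ge Ns_i$,
we obtain
\begin{equation*}
  |\cD_N(\bI,\vec s)|\le Ce^{\alpha t}\prod_{i=1}^m\frac{C\,w_N(I_i)}{s_{i-1}+s_i}\,,
  \qquad w_N(I):=\sum_{n,x}e^{-\alpha n/N}\,|W_N^I(n,x)|\,,
\end{equation*}
where $C$ does not depend on $\alpha$. For a pair, $w_N(I)$ is the mass of
$\mu_N^\alpha$, which tends to $\pi/(\log\alpha+\gamma-\theta)$ by
Proposition~\ref{prop:stretch}. For the triple, $w_N(I)=|\kappa_N|\to0$ by
\eqref{eq:kappa}. Both claims follow once we fix $\alpha$ so large that
$C\pi/(\log\alpha+\gamma-\theta)<\epsilon$.
\end{proof}

\section{Convergence without triple intersections}\label{sec:limit}

It remains to prove Proposition~\ref{prop:limit}. We use a standard consequence
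of Skorokhod's representation theorem and bounded convergence:
\begin{itemize}
\item[$(*)$] Let $\Pi_N\to\Pi$ weakly, as finite measures on a Euclidean space,
and let $f_N$ be uniformly bounded measurable functions. Suppose that for
$\Pi$-almost every $\chi$ we have $f_N(\chi_N)\to f(\chi)$ whenever
$\chi_N\in\operatorname{supp}\Pi_N$ and $\chi_N\to\chi$. Then
$\int f_N\,\dd\Pi_N\to\int f\,\dd\Pi$.
\end{itemize}

Fix a diagram of pairs, a vector $\vec s\in(0,t)^m$ and
$\alpha>e^{\theta-\gamma}$, and let $u_i:=\lceil Ns_i\rceil$. The copy missing
from a pair belongs to both of the other pairs. Hence
\begin{gather*}
  NH_1=\phi^N_{a_1}(x_1)\,,\qquad NH_2=\phi^N_{a_2}(x_2)\,,\qquad
  NH_i=Nq_{a_i-b_{i-2}}(x_i-y_{i-2})\quad\text{for }i\ge3\,,\\
  F=\psi^N_{T-b_{m-1}}(y_{m-1})\,\psi^N_{T-b_m}(y_m)^2\,.
\end{gather*}
We regard a term of \eqref{eq:D} as a point $\chi_N$ with coordinates
\begin{equation*}
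  \frac{y_0}{\sqrt N}\,,\qquad
  \Big(\frac{x_i-y_{i-1}}{\sqrt N}\Big)_{i\le m}\,,\qquad
  \Big(\frac{v_i}N,\frac{y_i-x_i}{\sqrt N}\Big)_{i\le m}\,.
\end{equation*}
Then $\cD_N(\bI,\vec s)=\int f_N\,\dd\Pi_N$, where
\begin{equation*}
  f_N:=\ind_{\{b_m<T\}}\,F\,\prod_{i=1}^m e^{\alpha v_i/N}NH_i\,,
\end{equation*}
and $\Pi_N$ is the product of the measure
$\frac1N\sum_z\phi(z/\sqrt N)\,\delta_{z/\sqrt N}$, the laws of
$S_{u_i}/\sqrt N$ for $i\le m$, and $m$ copies of $\mu_N^\alpha$. If $\phi$
changes sign, we split the first measure into its positive and negative parts
and treat each separately, with the same $f_N$. By Riemann sums, the central
limit theorem and Proposition~\ref{prop:stretch}, $\Pi_N$ converges weakly to
\begin{equation*}
  \Pi:=\phi(z)\,\dd z\otimes\bigotimes_{i=1}^m g_{s_i/2}(x)\,\dd x
  \otimes(\mu^\alpha)^{\otimes m}.
\end{equation*}

The functions $f_N$ are uniformly bounded by Lemma~\ref{lem:key}, since $\vec s$
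is fixed. Let $\chi_N\in\operatorname{supp}\Pi_N$ converge, and denote by
$\hat a_i,\hat b_i,\hat x_i,\hat y_i$ the limits of $a_i/N$, $b_i/N$,
$x_i/\sqrt N$, $y_i/\sqrt N$. The set $\{\hat b_m=t\}$ is $\Pi$-null, and $f_N$
eventually vanishes if $\hat b_m>t$. Suppose then that $\hat b_m<t$. The central
limit theorem gives
\begin{equation*}
  \phi^N_{a_i}(x_i)\longrightarrow\Phi_{\hat a_i}(\hat x_i)\,,\qquad
  \psi^N_{T-b_i}(y_i)\longrightarrow\Psi_{t-\hat b_i}(\hat y_i)\,.
\end{equation*}
On the support of $\Pi_N$, all increments $(u_i,x_i-y_{i-1})$ and
$(v_i,y_i-x_i)$ lie in $\even$. For $i\ge3$, so does
$(a_i-b_{i-2},x_i-y_{i-2})$, which is a sum of three of them. Since
$a_i-b_{i-2}\ge Ns_i$, the local limit theorem \eqref{eq:llt} gives
\begin{equation}\label{eq:two}
  NH_i\longrightarrow2\,g_{\frac{\hat a_i-\hat b_{i-2}}2}(\hat x_i-\hat y_{i-2})\,,
  \qquad 3\le i\le m\,.
\end{equation}

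Thus $(*)$ applies, and $\cD_N(\bI,\vec s)\to\int f\,\dd\Pi$ with
\begin{equation*}
\begin{split}
  f:={}&2^{m-2}\,\ind_{\{\hat b_m<t\}}\,\Phi_{\hat a_1}(\hat x_1)\,
  \Phi_{\hat a_2}(\hat x_2)\,
  \Psi_{t-\hat b_{m-1}}(\hat y_{m-1})\,\Psi_{t-\hat b_m}(\hat y_m)^2\\
  &\times\prod_{i=1}^m e^{\alpha(\hat b_i-\hat a_i)}\,
  \prod_{i=3}^m g_{\frac{\hat a_i-\hat b_{i-2}}2}(\hat x_i-\hat y_{i-2})\,.
\end{split}
\end{equation*}
The exponentials cancel those in $(\mu^\alpha)^{\otimes m}$, which leaves
$\pi^m\prod_iG_\theta(\hat b_i-\hat a_i,\hat y_i-\hat x_i)$. The integral of
$\phi(\hat y_0)\,g_{s_1/2}(\hat x_1-\hat y_0)$ over $\hat y_0$ supplies the second
factor $\Phi_{\hat a_1}(\hat x_1)$ in \eqref{eq:Im}. The densities $g_{s_i/2}$
with $i\ge2$ form the middle product in $\cK_m$. Hence
$\int f\,\dd\Pi=2^{m-2}\pi^m\cJ_m(\vec s)$. This proves
Proposition~\ref{prop:limit}, and with it Theorems~\ref{th:ptp}
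and~\ref{th:main}.\qed

\end{document}
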